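\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Td}{T_\diamond}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of the Stokes limit in a three-dimensional chemotaxis-Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

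\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} In a smoothly bounded domain $\Omega\subset\R^3$ and for $\kappa\in[-1,1]$ we study the system
\begin{align*}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(n\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-cn,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{align*}
A theorem of Black provides weak solutions which are classical after a time independent of $\kappa$, and which for $\kappa\to0$ approach a solution of the chemotaxis-Stokes system along subsequences. The convergence is strong, includes the gradients, and holds on all of $\Omega\times(0,\infty)$.

\noindent We give a short proof of the full theorem. It rests on one functional which decays exponentially from $t=0$ on, uniformly in $\kappa$, for large data and in possibly non-convex domains. Both compactness and the smoothing time are read off from its dissipation rate.
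\end{abstract}

\section{Introduction}\label{sec1}
Aerobic bacteria suspended in water swim towards the oxygen they consume. They are carried along by the flow and, being denser than water, also drive it. A model for this interaction due to Tuval et al.\ (\cite{Tuval}) reads, in its simplest form,
\begin{align}\label{sys}\tag{$\Lambda_\kappa$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(n\nabla c),&&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-cn,&&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,&&x\in\Omega,\ t>0,\\
\nabla\cdot u&=0,&&x\in\Omega,\ t>0,
\end{aligned}\right.
\end{align}
with cell density $n$, oxygen concentration $c$, fluid velocity $u$, pressure $P$ and a prescribed potential $\phi$.

\medskip\noindent\textbf{Solvability and the role of fluid convection.}
The large-data theory is built on the quasi-energy
\begin{align}\label{quasi}
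\io n\ln n+\frac12\io\frac{|\nabla c|^2}{c}+K\io|u|^2
\end{align}
(\cite{DLM,Win12}). In three dimensions it yields global weak solutions for $\kappa=0$ (\cite{Win12,JWZ}) and for $\kappa=1$ (\cite{Win16}). Eventual smoothness was shown in \cite{TaoWin} without fluid and in \cite{Win17} for the full system, both in convex domains. General domains are treated in \cite{Lan} with a logistic source and in \cite{LanWin} without fluid. Recent preprints obtain global regularity for $\kappa=0$ in $\R^3$ (\cite{SWY1}) and for the fluid-free problem in bounded domains (\cite{SWY2}); they do not cover $\kappa\neq0$ and are not used here.

Since bacterial flows are slow, one would like to know that little is lost by setting $\kappa=0$. For planar convex domains Wang, Winkler and Xiang (\cite{WWX}) proved convergence as $\kappa\to0$, uniformly in time. The three-dimensional counterpart is due to Black (\cite{Black}). The purpose of this note is to simplify its proof, which is the only one known to us.

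\medskip\noindent\textbf{Main result.}
Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary. As usual, $L^2_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ are the closures of the solenoidal test fields in $L^2$ and $W^{1,2}$, and $A$ is the Stokes operator in $L^2_\sigma(\Omega)$. We impose
\begin{gather}
\partial_\nu n=\partial_\nu c=0,\quad u=0\qquad\text{on }\partial\Omega\times(0,\infty),\label{BC}\\
(n,c,u)(\cdot,0)=(n_0,c_0,u_0)\qquad\text{in }\Omega,\label{IC}
\end{gather}
and assume that, with some $\beta>0$ and $\alpha\in(\frac34,1)$,
\begin{align}\label{data}
\left\{\begin{aligned}
&\phi\in C^{1+\beta}(\bom),&&n_0\in C^0(\bom)\text{ with }0\le n_0\not\equiv0,\\
&u_0\in D(A^\alpha),&&c_0\in W^{1,\infty}(\Omega)\text{ with }c_0>0\text{ in }\bom.
\end{aligned}\right.
\end{align}
Let $X$ be the space of all triples $(n,c,u)$ with
\begin{align*}
n&\in L^\infty((0,\infty);L^1(\Omega))\cap L^{\frac53}_{loc}(\bom\times[0,\infty))\cap L^{\frac54}_{loc}([0,\infty);W^{1,\frac54}(\Omega)),\\
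c&\in L^\infty(\Omega\times(0,\infty))\cap L^4_{loc}([0,\infty);W^{1,4}(\Omega)),\\
u&\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega)).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{Black}}]\label{theo}
Assume \eqref{data}. There are $\Td>0$ and, for every $\kappa\in[-1,1]$, a global weak solution $(n^{(\kappa)},c^{(\kappa)},u^{(\kappa)})\in X$ of \eqref{sys}, \eqref{BC}, \eqref{IC} with the following properties.
\begin{itemize}
\item[(i)] With some $P^{(\kappa)}\in C^{1,0}(\bom\times(\Td,\infty))$, it is a classical solution of \eqref{sys}, \eqref{BC} for $t>\Td$.
\item[(ii)] Every null sequence in $[-1,1]$ has a subsequence along which
\begin{align}\label{conv}
\begin{aligned}
n^{(\kappa)}-n&\to0\text{ in }L^{p_1},&&p_1\in[1,\tfrac53),&\quad\nabla n^{(\kappa)}-\nabla n&\to0\text{ in }L^{p_2},&&p_2\in[1,\tfrac54),\\
c^{(\kappa)}-c&\to0\text{ in }L^{q_1},&&q_1\in[1,\infty),&\nabla c^{(\kappa)}-\nabla c&\to0\text{ in }L^{q_2},&&q_2\in[1,4),\\
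u^{(\kappa)}-u&\to0\text{ in }L^{r_1},&&r_1\in[1,\tfrac{10}3),&\nabla u^{(\kappa)}-\nabla u&\to0\text{ in }L^{r_2},&&r_2\in[1,2),
\end{aligned}
\end{align}
for all indicated exponents, the spaces being taken over $\Omega\times(0,\infty)$. Here $(n,c,u)\in X$ is a global weak solution of $(\Lambda_0)$, \eqref{BC}, \eqref{IC} which, with some $P\in C^{1,0}(\bom\times(\Td,\infty))$, is classical for $t>\Td$.
\end{itemize}
\end{theorem}

\noindent\textbf{The known route and our approach.}
The differential inequality for \eqref{quasi} used in \cite{Black} has a positive constant on its right-hand side, so it gives bounds but no decay. Following \cite{Win17,Lan}, decay is then gained in stages: smallness of $c$ in $L^\infty$, weighted $L^p$ estimates for $n$, stabilization of $n$ and $u$, a fixed point argument for $u$, uniform H\"older and Schauder bounds, and finally exponential rates. Each stage has its own waiting time, which must be kept independent of all parameters.

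We avoid these stages by turning \eqref{quasi} into a true Lyapunov functional. Let $m:=\frac1{|\Omega|}\io n_0$ and $z:=\ln\frac{n+1}{m+1}$, and put
\begin{align}\label{E}
\cE_1:=\io(n+1)z+2\io|\nabla\sqrt c|^2,\qquad\cE_2:=\io|u|^2+\frac2m\io c,\qquad\cE_3:=\io c^2-2\io z.
\end{align}
Here $\cE_3$ decreases, and the growth of $\cE_1$ is paid for by the dissipation of $\cE_2$ and $\cE_3$. The growth of $\cE_2$ involves $\|n-m\|^2_{L^{6/5}(\Omega)}$. The key point (Lemma \ref{lem:key}) is that this costs only an arbitrarily small part of the dissipation of $\cE_1$, plus a multiple of that of $\cE_3$. Hence some combination $\cE_1+a\cE_2+b\cE_3$ decays exponentially (Section \ref{sec3}).

It follows that all approximate solutions lie in one compact subset of $L^1((0,\infty);W^{1,1}(\Omega))$, so that a single passage to the limit serves for both existence and $\kappa\to0$ (Section \ref{sec4}). This also supplies the convergence in measure of the gradients, which the appeal to Vitali's theorem in \cite[Section 9]{Black} presupposes. Moreover, the dissipation rate is at most $1$ somewhere in every sufficiently late interval of given length. Leray's argument for the Navier--Stokes equations (\cite{Leray}) therefore applies to the whole system and gives $\Td$ in one step (Section \ref{sec5}).

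The ingredients of \eqref{E} have precedents. The functional $\cE_1$ is a variant of the first two terms in \eqref{quasi}, and the pairing of $\io\ln(n+1)$ with $\io c^2$ comes from \cite{Win15}. In \cite{LanWin} the boundary term is already bounded by a decaying quantity, and $nc$ is split into $mc+(n-m)c$. We have not found the combination into one exponentially decaying functional elsewhere. No result on chemotaxis systems is assumed below: we quote only standard inequalities, linear theory and an abstract local existence theorem.

\section{Preliminaries. Weak solutions and approximating systems with bounded density}\label{sec2}
We use the solution concept of \cite{Win16,Black}.

\begin{definition}\label{def:sol}
Let $n,c\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be nonnegative, let $u\in L^1_{loc}([0,\infty);W_0^{1,1}(\Omega;\R^3))$ be solenoidal, and let $nc$, $n\nabla c$, $nu$, $cu$ and $\kappa u\otimes u$ be locally integrable in $\bom\times[0,\infty)$. Then $(n,c,u)$ is a global weak solution of \eqref{sys}, \eqref{BC}, \eqref{IC} if
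\begin{align*}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)&=\iio(nu+n\nabla c-\nabla n)\cdot\nabla\varphi,\\
-\iio c\varphi_t-\io c_0\varphi(\cdot,0)&=\iio(cu-\nabla c)\cdot\nabla\varphi-\iio nc\varphi,\\
-\iio u\cdot\Psi_t-\io u_0\cdot\Psi(\cdot,0)&=\iio(\kappa u\otimes u-\nabla u):\nabla\Psi+\iio n\nabla\phi\cdot\Psi
\end{align*}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$ and all solenoidal $\Psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{definition}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\overline w$ for the mean of $w$ over $\Omega$, and $M:=\|c_0\|_\infty$. Let $e^{t\Delta}$ be the Neumann heat semigroup and $B:=1-\Delta$ with domain $D(B)=\{w\in W^{2,2}(\Omega):\partial_\nu w=0\}$. Recall that $D(B^{1/2})=W^{1,2}(\Omega)$ and $D(B^s)\hookrightarrow W^{2s,2}(\Omega)$ for $s\ge0$.

For $0<\eps<\eps_0:=1/\|n_0\|_\infty$ let $H_\eps$ be the finite-dimensional space spanned by the eigenfunctions of $A$ with eigenvalue at most $1/\eps$. Let $\Pi_\eps$ be the orthogonal projection of $L^2(\Omega;\R^3)$ onto $H_\eps$. With $F_\eps(s):=s-\frac\eps2s^2$ we consider
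\begin{align}\label{app}\tag{$\Lambda_{\eps,\kappa}$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nF_\eps'(n)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-F_\eps(n)c,\\
u_t+Au&=\Pi_\eps\big(n\nabla\phi-\kappa(u\cdot\nabla)u\big),\\
(n,c,u)(\cdot,0)&=(e^{\eps\Delta}n_0,e^{\eps\Delta}c_0,\Pi_\eps u_0),
\end{aligned}\right.
\end{align}
together with \eqref{BC}. Pairing $F_\eps'$ with $F_\eps$ follows \cite{Win12}. Our choice of $F_\eps$ gives the volume-filling sensitivity $n(1-\eps n)$ of \cite{HP}, which keeps $n$ below $1/\eps$. Note that
\begin{align}\label{F}
0\le F_\eps'(s)\le1\quad\text{and}\quad\tfrac s2\le F_\eps(s)\le s\qquad\text{for }s\in[0,\tfrac1\eps].
\end{align}

\begin{lemma}\label{lem:ex}
Let $\eps\in(0,\eps_0)$ and $\kappa\in[-1,1]$. Then \eqref{app} has a solution $(n,c,u)$ in
\[
C^0\big([0,\infty);W^{1,4}\times W^{2,4}\times H_\eps\big)\cap C^0\big((0,\infty);D(B)\times D(B^{\frac32})\times H_\eps\big)\cap C^1\big((0,\infty);L^2\times W^{1,2}\times H_\eps\big).
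\]
It satisfies $0\le n\le\frac1\eps$, $\overline n=m$ and $0<c\le M$ in $\bom\times[0,\infty)$, and
\begin{align}\label{kin}
\frac12\ddt\io|u|^2+\io|\nabla u|^2=\io(n-m)\nabla\phi\cdot u\qquad\text{for }t>0.
\end{align}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\eps$. The operator $\cB:=\operatorname{diag}(B,B,A)$ is self-adjoint and positive definite in $H:=L^2\times W^{1,2}\times H_\eps$. For $\theta:=\frac9{10}$ we have $D(\cB^\theta)\hookrightarrow W^{1,4}\times W^{2,4}\times H_\eps$. Since $W^{1,4}(\Omega)$ is an algebra and $H_\eps$ consists of smooth fields, \eqref{app} has the form $U'+\cB U=\cN(U)$ with a continuous polynomial map $\cN:D(\cB^\theta)\to H$ and $U(0)\in D(\cB^\theta)$. As $\cN$ is Lipschitz on bounded sets, there is a solution with the stated regularity on a maximal interval $[0,T_m)$, and it is unbounded in $D(\cB^\theta)$ if $T_m<\infty$ (\cite[Theorems 3.3.3 and 3.3.4]{Henry}).

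Both $w=n$ and $w=\frac1\eps-n$ solve $w_t+u\cdot\nabla w=\Delta w-\nabla\cdot(wh)$, with $h=(1-\eps n)\nabla c$ and $h=-\eps n\nabla c$ respectively. These fields are tangential and, locally in time, bounded. Testing with $\min\{w,0\}$ and Gronwall's lemma give $w\ge0$. Thus $0\le F_\eps(n)\le\frac1\eps$, and comparison yields $e^{-t/\eps}\min c_0\le c\le M$. Integrating the first equation gives $\overline n=m$. Testing the third with $u$ gives \eqref{kin}, because $\io\nabla\phi\cdot u=0$.

Suppose that $T_m<\infty$. By \eqref{kin}, $u$ is bounded in $H_\eps$, hence in $C^1(\bom)$. Therefore $\|c_t+Bc\|_2\le C(1+\|B^\theta c\|_2)$. Duhamel's formula and the singular Gronwall lemma (\cite[Lemma 7.1.1]{Henry}) bound $\|B^\theta c\|_2$, and with it $\|\nabla c\|_4$. Now $\|\nabla n\cdot\nabla c\|_2\le C\|\nabla n\|_4$, and all other terms of $\cN$ grow at most linearly along the solution. So $\|\cN(U)\|_H\le C(1+\|\cB^\theta U\|_H)$, and the same argument bounds $\|\cB^\theta U\|_H$, a contradiction.
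\end{proof}

From now on all constants depend only on $\Omega$ and the data in \eqref{data}, unless a further dependence is displayed. In particular they never depend on $\eps$, $\kappa$ or $t$. Except where limits are taken, $(n,c,u)$ denotes the solution from Lemma \ref{lem:ex}.

\section{Exponential decay of a Lyapunov functional, uniformly in \texorpdfstring{$\eps$ and $\kappa$}{epsilon and kappa}}\label{sec3}
With $z=\ln\frac{n+1}{m+1}$ and $v:=\sqrt c$ we abbreviate
\[
N:=\|n-m\|_{\frac65},\qquad I:=\io\frac{|\nabla n|^2}{n+1},\qquad G:=\io|D^2v|^2+\io\frac{|\nabla v|^4}{v^2}.
\]
The dissipation rates belonging to the functionals in \eqref{E} will be
\[
\cD_1:=I+\frac18G,\qquad\cD_2:=\io|\nabla u|^2+\io c,\qquad\cD_3:=\io|\nabla z|^2+\io|\nabla c|^2,
\]
and we set $\cD:=\cD_1+\cD_2+\cD_3$. Since $\overline n=m$, the Sobolev--Poincar\'e and H\"older inequalities give
\begin{gather}
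N\le C\|n-m\|_{\frac32}\le C\|\nabla n\|_1\le C\sqrt I,\label{NI}\\
\Big|\io(n-m)\psi\Big|\le N\|\psi-\overline\psi\|_6\le CN\|\nabla\psi\|_2\qquad\text{for }\psi\in W^{1,2}(\Omega).\label{dual}
\end{gather}
A truncation makes the constant in front of $I$ as small as we wish.

\begin{lemma}\label{lem:key}
For every $\eta>0$ there is $C(\eta)>0$ such that $N^2\le\eta I+C(\eta)\|\nabla z\|_2^2$.
\end{lemma}

\begin{proof}
For $k>m$ write $n=n_1+n_2$ with $n_1:=\min\{n,k\}$. Then $|\nabla n_1|\le(k+1)|\nabla z|$. Moreover $0\le n_2\le|n-m|$, and $n_2$ vanishes outside a set of measure at most $m|\Omega|/k$. By the Poincar\'e and H\"older inequalities,
\[
N\le\|n_1-\overline{n_1}\|_{\frac65}+2\|n_2\|_{\frac65}\le C(k+1)\|\nabla z\|_2+Ck^{-\frac16}\|n-m\|_{\frac32}.
\]
Now use \eqref{NI} and take $k$ large.
\end{proof}

The next inequality is known: see \cite[Lemma 3.3]{Win12}, and \cite{JWZ,Lan} for the boundary term. We include its proof, written in terms of $v$.

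\begin{lemma}\label{lem:hess}
For $t>0$ we have $\displaystyle J:=\io\Big(\Delta v+\frac{|\nabla v|^2}v\Big)\Delta v\ge\frac1{16}G-C\io c$.
\end{lemma}

\begin{proof}
Let $Q:=\frac1v\nabla v\otimes\nabla v$ and $R:=D^2v-Q$, so that $|Q|=\operatorname{tr}Q=\frac1v|\nabla v|^2$. As $\partial_\nu v=0$, integration by parts gives
\begin{align}\label{ibp}
\io|Q|\Delta v=\io|Q|^2-2\io Q:D^2v.
\end{align}
Inserting $D^2v=R+Q$ we find
\[
2\|Q\|_2^2=-\io|Q|\operatorname{tr}R-2\io Q:R\le(\sqrt3+2)\|Q\|_2\|R\|_2.
\]
Hence $\|Q\|_2\le2\|R\|_2$, $\|D^2v\|_2\le3\|R\|_2$ and $G\le13\|R\|_2^2$. Functions in $D(B)$ satisfy $\|D^2v\|_2^2\le\|\Delta v\|_2^2+C\int_{\partial\Omega}|\nabla v|^2$ (\cite[Theorem 3.1.1.1]{Gris}). So, by \eqref{ibp} once more,
\[
J=\|R\|_2^2+\|\Delta v\|_2^2-\|D^2v\|_2^2\ge\frac1{13}G-C\int_{\partial\Omega}|\nabla v|^2.
\]
Finally, compactness of the trace and Ehrling's lemma give $\int_{\partial\Omega}|\nabla v|^2\le\eta\|D^2v\|_2^2+C(\eta)\|v\|_2^2$ for every $\eta>0$.
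\end{proof}

We can now differentiate the three functionals.

\begin{lemma}\label{lem:three}
There is $K_1>0$, and for every $\eta>0$ there is $K_2(\eta)>0$, such that on $(0,\infty)$
\begin{align}
\cE_1'+\cD_1&\le K_1(\cD_2+\cD_3),\label{e1}\\
\cE_2'+\cD_2&\le\eta\cD_1+K_2(\eta)\cD_3,\label{e2}\\
\cE_3'+\cD_3&\le0.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Transport terms vanish whenever the equation for $n$ or $c$ is tested with a function of the same unknown. Testing the first equation with $z+1$ thus gives
\[
\ddt\io(n+1)z+I=\io\frac{nF_\eps'(n)}{n+1}\nabla n\cdot\nabla c=\io\nabla F_\eps(n)\cdot\nabla c-\io F_\eps'(n)\nabla z\cdot\nabla c,
\]
where the last term is at most $\cD_3$ by \eqref{F}. Next, $v_t+u\cdot\nabla v=\Delta v+\frac{|\nabla v|^2}v-\frac12F_\eps(n)v$. Testing with $-4\Delta v$ we obtain
\[
2\ddt\io|\nabla v|^2+4J=-\io\nabla F_\eps(n)\cdot\nabla c-2\io F_\eps(n)|\nabla v|^2-4\io\nabla u:(\nabla v\otimes\nabla v).
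\]
Here the last term is at most $4\sqrt{MG}\,\|\nabla u\|_2\le\frac18G+32M\|\nabla u\|_2^2$. When we add the two identities, the terms containing $\nabla F_\eps(n)$ cancel, and Lemma \ref{lem:hess} yields \eqref{e1}.

By \eqref{kin} and $\|u\|_6\le C\|\nabla u\|_2$, and by \eqref{F} and \eqref{dual}, respectively,
\begin{gather*}
\ddt\io|u|^2+2\io|\nabla u|^2\le CN\|\nabla u\|_2,\\
\frac2m\ddt\io c\le-\frac1m\io nc=-\io c-\frac1m\io(n-m)c\le-\io c+CN\|\nabla c\|_2.
\end{gather*}
Hence $\cE_2'+\cD_2\le CN^2+\cD_3$, and \eqref{e2} follows from Lemma \ref{lem:key}.

Finally, \eqref{e3} is the sum of $\ddt\io c^2\le-2\io|\nabla c|^2$ and
\[
-2\ddt\io z=-2\io|\nabla z|^2+2\io\frac{nF_\eps'(n)}{n+1}\nabla z\cdot\nabla c\le-\io|\nabla z|^2+\io|\nabla c|^2.\qedhere
\]
\end{proof}

A linear combination of these inequalities gives the estimate on which everything else rests.

\begin{lemma}\label{lem:lyap}
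There are $\mu>0$ and $C>0$ such that
\[
\sup_{t>0}\|u(\cdot,t)\|_2\le C\qquad\text{and}\qquad\int_0^\infty e^{\mu t}\cD(t)\,\mathrm dt\le C.
\]
\end{lemma}

\begin{proof}
Let $a:=K_1+1$, $\eta:=\frac1{2a}$, $b:=K_1+aK_2(\eta)+1$ and $\cE:=\cE_1+a\cE_2+b\cE_3$. By Lemma \ref{lem:three},
\[
\cE'+\tfrac12\cD\le0.
\]
By Jensen's inequality both $\io(n+1)z$ and $-\io z$ are nonnegative, so that $\cE\ge\|u\|_2^2$. Both are also at most $C\cD$, because \eqref{dual} and \eqref{NI} give
\[
\io(n+1)z+(m+1)\Big(-\io z\Big)=\io(n-m)z\le CN\|\nabla z\|_2\le C\cD.
\]
The other terms of $\cE$ satisfy $\io|\nabla v|^2\le(G\io c)^{1/2}$, $\io|u|^2\le C\io|\nabla u|^2$ and $\io c^2\le M\io c$. Thus $\mu\cE\le\frac14\cD$ for some $\mu>0$, and
\[
(e^{\mu t}\cE)'+\tfrac14e^{\mu t}\cD\le0.
\]
It remains to integrate. The function $\cE$ is continuous at $t=0$, and $\cE(0)\le C$ since $e^{\eps\Delta}$ preserves constant upper and lower bounds, $\|\nabla e^{\eps\Delta}c_0\|_2\le\|\nabla c_0\|_2$ and $\|\Pi_\eps u_0\|_2\le\|u_0\|_2$.
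\end{proof}

We translate this into the norms of Theorem \ref{theo}. Let $U_\eps^{(\kappa)}:=(n-m,c,u)$.

\begin{lemma}\label{lem:bounds}
There is $C>0$ such that
\begin{gather}
\|n\|_3+\|D^2c\|_2^2\le C(1+\cD)\qquad\text{on }(0,\infty),\label{point}\\
\iio\Big(|n-m|^{\frac53}+|\nabla n|^{\frac54}+|\nabla c|^4+|u|^{\frac{10}3}+|\nabla u|^2\Big)\le C,\label{end}\\
\int_T^\infty\big\|U_\eps^{(\kappa)}\big\|_{W^{1,1}(\Omega)}\le Ce^{-\mu T/2}\qquad\text{for all }T\ge0.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By Sobolev's inequality, $\|n+1\|_3=\|\sqrt{n+1}\|_6^2\le C(1+I)$. From $\nabla c=2v\nabla v$ and $D^2c=2vD^2v+2\nabla v\otimes\nabla v$ we get $\|D^2c\|_2^2+\|\nabla c\|_4^4\le CG$. This proves \eqref{point}. With $g:=\sqrt\cD+\cD$ it follows that
\[
\|n-m\|_3\le C\|\nabla n\|_{\frac32}\le C\sqrt I\,\|\sqrt{n+1}\|_6\le Cg.
\]
By H\"older's inequality, \eqref{NI} and the bounds for $\|n\|_1$ and $\|u\|_2$,
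\begin{gather*}
\io|n-m|^{\frac53}\le\|n-m\|_1^{\frac23}\|n-m\|_3\le Cg,\qquad\io|u|^{\frac{10}3}\le\|u\|_2^{\frac43}\|u\|_6^2\le Cg,\\
\io|\nabla n|^{\frac54}\le\|\nabla n\|_1^{\frac12}\|\nabla n\|_{\frac32}^{\frac34}\le C\cD^{\frac14}g^{\frac34}\le Cg.
\end{gather*}
Also $\|U_\eps^{(\kappa)}\|_{W^{1,1}(\Omega)}\le Cg$, by \eqref{NI} and the definition of $\cD$. Finally, Lemma \ref{lem:lyap} and the Cauchy--Schwarz inequality give $\int_T^\infty g\le Ce^{-\mu T/2}$.
\end{proof}

\section{Compactness on the whole time axis. Weak solutions as limit points}\label{sec4}
Strong compactness of all three components and their gradients will come from one elementary lemma. It is a version of the $L^1$ compactness results in \cite{BHV,BP}.

\begin{lemma}\label{lem:duh}
Let $T>0$, let $V_0,V_1$ be Banach spaces, and let $S(t):V_0\to V_1$, $t\in(0,T]$, be compact linear operators which are norm continuous in $t$ and satisfy $\int_0^T\|S\|<\infty$. Then
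\[
\Gamma_S(w_0,f)(t):=S(t)w_0+\int_0^tS(t-s)f(s)\,\mathrm ds
\]
defines a compact operator $\Gamma_S:V_0\times L^1((0,T);V_0)\to L^1((0,T);V_1)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\|\Gamma_S\|\le\int_0^T\|S\|$. Being Bochner integrable, $S$ is an $L^1$ limit of finite sums of functions $\zeta(t)K$ with $\zeta\in C_0^\infty((0,T))$ and $K$ compact. So it suffices to consider $S=\zeta K$. In this case $\Gamma_S$ maps the unit ball to functions which have a common Lipschitz constant and take values in a fixed compact set, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

Our estimates do not bound $n\Delta c$ in $L^1$, so we apply the lemma to $z$ instead of $n$.

\begin{lemma}\label{lem:comp}
The set $\{U_\eps^{(\kappa)}:\eps\in(0,\eps_0),\ \kappa\in[-1,1]\}$ is relatively compact in
\[
\cW:=L^1\big((0,\infty);W^{1,1}(\Omega;\R^5)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{tail} we may replace $(0,\infty)$ by a bounded interval $(0,T)$. We have
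\begin{align*}
z_t-\Delta z&=|\nabla z|^2-u\cdot\nabla z-(1-2\eps n)\nabla z\cdot\nabla c-\frac{nF_\eps'(n)}{n+1}\Delta c,\\
c_t-\Delta c&=-u\cdot\nabla c-F_\eps(n)c.
\end{align*}
By \eqref{F} and \eqref{point}, both right-hand sides have $L^1(\Omega)$ norm at most $C(1+\cD)$. They are therefore bounded in $L^1(\Omega\times(0,T))$, and the initial values are bounded as well. The operators $e^{t\Delta}:L^1(\Omega)\to W^{1,1}(\Omega)$ have norm at most $C(1+t^{-1/2})$ (\cite[Lemma 1.3]{Win10}). They are compact and norm continuous for $t>0$, the heat kernel being smooth. By Lemma \ref{lem:duh}, $z$ and $c$ range in a compact subset of $L^1((0,T);W^{1,1}(\Omega))$.

In particular, every sequence of solutions has a subsequence along which $z$ and $\nabla z$ converge almost everywhere. Then so do $n=(m+1)e^z-1$ and $\nabla n=(n+1)\nabla z$. By \eqref{end} and Vitali's theorem, they converge in $L^1(\Omega\times(0,T))$.

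For the fluid, $f:=n\nabla\phi-\kappa(u\cdot\nabla)u$ satisfies
\[
\|f\|_{\frac32}\le C\|n\|_3+\|u\|_6\|\nabla u\|_2\le C(1+\cD).
\]
The embedding $D(A^{1/4})\hookrightarrow L^3(\Omega;\R^3)$ (\cite[Lemma III.2.4.2]{Sohr}) gives $\|A^{-1/4}\Pi_\eps f\|_2\le C\|f\|_{3/2}$ by duality, as $\Pi_\eps$ is a contraction of $D(A^{1/4})$. Now
\[
u=\Gamma_S\big(A^{-\frac14}\Pi_\eps u_0,\,A^{-\frac14}\Pi_\eps f\big)\qquad\text{with}\quad S(t):=A^{\frac14}e^{-tA}:L^2_\sigma(\Omega)\to D(A^{\frac12})=W^{1,2}_{0,\sigma}(\Omega).
\]
By the spectral theorem these operators are compact and norm continuous, with $\|S(t)\|\le Ct^{-3/4}$. So Lemma \ref{lem:duh} applies to $u$, too.
\end{proof}

We call a triple $(n,c,u)$ a \emph{$\kappa$-limit} if $U_{\eps_j}^{(\kappa_j)}\to(n-m,c,u)$ in $\cW$ for some sequences $\eps_j\to0$ and $[-1,1]\ni\kappa_j\to\kappa$. Allowing $\kappa_j$ to vary saves a second limit procedure.

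\begin{lemma}\label{lem:weak}
Every $\kappa$-limit satisfies \eqref{end} and $0\le c\le M$, belongs to $X$, and is a global weak solution of \eqref{sys}, \eqref{BC}, \eqref{IC}.
\end{lemma}

\begin{proof}
Denote the approximating solutions by $(n_j,c_j,u_j)$. We may assume that they converge almost everywhere, together with their gradients. The relations $n_j\ge0$, $\overline{n_j}=m$ and $0\le c_j\le M$ pass to the limit. So do \eqref{end} and the bound for $\|u_j\|_2$, by Fatou's lemma. Hence $(n,c,u)\in X$.

Interpolating between $L^1$ and these bounds, we see that on each $\Omega\times(0,T)$ we have $n_j\to n$ in $L^{3/2}$ and $(c_j,\nabla c_j,u_j)\to(c,\nabla c,u)$ in $L^3$. Thus all products in Definition \ref{def:sol} converge in $L^1(\Omega\times(0,T))$.

The triple $(n_j,c_j,u_j)$ satisfies the identities of that definition for $\kappa_j$, with three changes. The initial data are those of \eqref{app}, which converge in $L^2(\Omega)$. The terms $n_j\nabla c_j$ and $n_jc_j$ carry the factors $1-\eps_jn_j$ and $1-\frac12\eps_jn_j$, which lie in $[0,1]$ and tend to $1$ almost everywhere. The field $\Psi$ is replaced by $\Pi_{\eps_j}\Psi$, which tends to $\Psi$ in $C^1([0,T];D(A))$. We may therefore let $j\to\infty$ in every term.
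\end{proof}

\section{Eventual smoothness with a waiting time independent of \texorpdfstring{$\kappa$}{kappa}}\label{sec5}
We return to the approximate solutions and apply Leray's argument to
\[
Y:=1+(1+3M^2)\|n\|_2^2+\|\Delta c\|_2^2+\|\nabla u\|_2^2,\qquad Z:=\|\nabla n\|_2^2+\|\nabla\Delta c\|_2^2+\|Au\|_2^2.
\]
This is the only place where a waiting time is chosen.

\begin{lemma}\label{lem:leray}
There are $\Td>0$ and $C>0$ such that $Y(t)+\int_t^{t+1}Z\le C$ for all $t\ge\Td$.
\end{lemma}

\begin{proof}
The regularity in Lemma \ref{lem:ex} gives $\ddt\|\Delta c\|_2^2=-2\io\nabla\Delta c\cdot\nabla c_t$, as one sees by integrating by parts in the difference quotient. We also test the first equation with $n$ and the third with $Au$. By Young's inequality and \eqref{F},
\begin{align*}
\ddt\|n\|_2^2+\|\nabla n\|_2^2&\le\|n\nabla c\|_2^2,\\
\ddt\|\Delta c\|_2^2+\|\nabla\Delta c\|_2^2&\le3\|\nabla(u\cdot\nabla c)\|_2^2+3\|n\nabla c\|_2^2+3M^2\|\nabla n\|_2^2,\\
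\ddt\|\nabla u\|_2^2+\|Au\|_2^2&\le2\|(u\cdot\nabla)u\|_2^2+2\|n\nabla\phi\|_2^2.
\end{align*}
Elliptic regularity gives $\|\nabla c\|_6+\|D^2c\|_2\le C\|\Delta c\|_2$. Hence, by H\"older's inequality,
\[
Y'+Z\le C\big(1+\|n\|_3^2+\|\nabla u\|_3^2+\|u\|_\infty^2\big)Y.
\]
By the Gagliardo--Nirenberg inequality and $\|u\|_{W^{2,2}(\Omega)}\le C\|Au\|_2$,
\[
\|n\|_3^2+\|\nabla u\|_3^2+\|u\|_\infty^2\le C\|n\|_2\|n\|_{W^{1,2}(\Omega)}+C\|\nabla u\|_2\|Au\|_2\le CY^{\frac12}(Y+Z)^{\frac12}.
\]
Since $Y\ge1$, we obtain $K_3>0$ with
\begin{align}\label{ode}
Y'+\tfrac12Z\le K_3Y^3\qquad\text{on }(0,\infty).
\end{align}
By \eqref{point} there is $Y_0$ such that $\cD(s)\le1$ implies $Y(s)\le Y_0$. Let $\tau:=3/(8K_3Y_0^2)$. By Lemma \ref{lem:lyap} we can fix $\Td>\tau$, independent of $\eps$ and $\kappa$, such that $\int_{\Td-\tau}^\infty\cD<\tau$. For each $t\ge\Td$ there is then $s\in(t-\tau,t)$ with $\cD(s)\le1$. As \eqref{ode} gives $(Y^{-2})'\ge-2K_3$, we conclude that
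\[
Y(t)^{-2}\ge Y_0^{-2}-2K_3\tau=(2Y_0)^{-2}.
\]
Integrating \eqref{ode} over $(t,t+1)$ now bounds $\int_t^{t+1}Z$.
\end{proof}

What remains is qualitative and concerns one limit at a time, so no uniform constants are needed. For the rest of this section let $L^p_{loc}:=L^p_{loc}(\bom\times(\Td,\infty))$, and let ``H\"older'' mean locally H\"older continuous in $\bom\times(\Td,\infty)$ with some exponent. We use linear theory in the following form.

\begin{lemma}\label{lem:lin}
Let $w\in L^2_{loc}((\Td,\infty);W^{1,2}(\Omega))$ be a weak solution of $w_t=\Delta w+f$, $\partial_\nu w=0$, or let $w\in L^2_{loc}((\Td,\infty);W^{1,2}_{0,\sigma}(\Omega))$ be a weak solution of the Stokes system $w_t=\Delta w+\nabla P+f$.
\begin{itemize}
\item[(i)] If $w,f\in L^p_{loc}$ with $p\in[\frac53,\infty)$, then $w_t,D^2w\in L^p_{loc}$. Moreover $w\in L^q_{loc}$ and $\nabla w\in L^r_{loc}$ for all $q,r\in[1,\infty)$ with $\frac1q\ge\frac1p-\frac25$ and $\frac1r\ge\frac1p-\frac15$. If $p>5$, then $w$ and $\nabla w$ are H\"older.
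\item[(ii)] If $w$ and $f$ are H\"older, then so are $w_t$, $D^2w$ and, in the Stokes case, $\nabla P$, and the problem is solved classically.
\end{itemize}
\end{lemma}

\begin{proof}
For $\xi\in C_0^\infty((\Td,\infty))$ the function $\xi w$ solves the same problem with zero initial value and force $\xi f+\xi'w$. If this force is in $L^p$, that problem has a solution in $W^{2,1}_p$ (\cite[Theorem 8.2]{DHP}, \cite[Theorem 2.8]{GS}). If it is H\"older, there is a solution in $C^{2+\gamma,1+\frac\gamma2}$ for some $\gamma>0$ (\cite[Theorem IV.5.3]{LSU}, \cite[Theorem 1.1]{Sol}). In the Stokes case one first moves the gradient part of the force into the pressure. This preserves H\"older continuity, with a smaller exponent, because the Helmholtz projection is bounded on $C^\gamma(\bom)$ for $\gamma\in(0,1)$.

These solutions coincide with $\xi w$, since their coefficients in the Neumann or Stokes eigenbasis solve the same linear ODEs with zero initial values. The remaining claims in (i) are the embeddings of $W^{2,1}_p$ (\cite[Lemma II.3.3]{LSU}).
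\end{proof}

The bounds of Lemma \ref{lem:leray} suffice to start a bootstrap.

\begin{lemma}\label{lem:smooth}
Every $\kappa$-limit $(n,c,u)$ belongs to $C^{2,1}(\bom\times(\Td,\infty))$ and, with some $P\in C^{1,0}(\bom\times(\Td,\infty))$, solves \eqref{sys}, \eqref{BC} classically for $t>\Td$.
\end{lemma}

\begin{proof}
The bounds of Lemma \ref{lem:leray} and the condition $\partial_\nu c=0$ survive weak limits. So on bounded subintervals of $(\Td,\infty)$ we have, by elliptic regularity and the Gagliardo--Nirenberg inequality,
\[
n,\,D^2c,\,\nabla u\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x\subset L^{\frac{10}3}_{t,x}\qquad\text{and}\qquad u,\,\nabla c\in L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x\subset L^{10}_{t,x}.
\]
By Lemma \ref{lem:weak} and integration by parts, $n$, $c$ and $u$ solve the problems of Lemma \ref{lem:lin} with the forces
\[
f_n=-(u+\nabla c)\cdot\nabla n-n\Delta c,\qquad f_c=-u\cdot\nabla c-nc,\qquad f_u=n\nabla\phi-\kappa(u\cdot\nabla)u.
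\]
H\"older's inequality gives $f_n\in L^{5/3}_{loc}$ and $f_u\in L^{5/2}_{loc}$. We apply Lemma \ref{lem:lin}(i) repeatedly.
\begin{enumerate}
\item From $f_n\in L^{5/3}_{loc}$ we get $n\in L^5_{loc}$ and $\nabla n\in L^{5/2}_{loc}$, so $f_n\in L^2_{loc}$. This gives $n\in L^{10}_{loc}$ and $\nabla n\in L^{10/3}_{loc}$, so $f_n\in L^{5/2}_{loc}$.
\item From $f_n,f_u\in L^{5/2}_{loc}$ we get $\nabla n,\nabla u\in L^5_{loc}$ and $n,u\in L^q_{loc}$ for all finite $q$.
\item Now $f_c\in L^5_{loc}$. Hence $\nabla c$, then $f_c$, and then $D^2c$ lie in $L^q_{loc}$ for all finite $q$.
\item Thus $f_n,f_u\in L^p_{loc}$ for all $p<5$. Hence $\nabla n$ and $\nabla u$, and then $f_n$ and $f_u$, lie in $L^q_{loc}$ for all finite $q$.
\end{enumerate}
Consequently $n$, $c$, $u$ and their gradients are H\"older. Since $\phi\in C^{1+\beta}(\bom)$, so are $f_c$ and $f_u$, and Lemma \ref{lem:lin}(ii) applies to $c$ and $u$. Then $\Delta c$, and hence $f_n$, is H\"older, so it applies to $n$ as well. As $\nabla P$ is continuous, the pressure with zero spatial mean belongs to $C^{1,0}(\bom\times(\Td,\infty))$.
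\end{proof}

\section{The Stokes limit. Proof of the theorem}\label{sec6}
It only remains to observe that cluster points of $\kappa$-limits, as $\kappa\to0$, are $0$-limits.

\begin{proof}[\textbf{Proof of Theorem \ref{theo}}]
Take $\Td$ from Lemma \ref{lem:leray}. By Lemma \ref{lem:comp}, for each $\kappa\in[-1,1]$ there is a $\kappa$-limit $(n^{(\kappa)},c^{(\kappa)},u^{(\kappa)})$ such that $U^{(\kappa)}:=(n^{(\kappa)}-m,c^{(\kappa)},u^{(\kappa)})$ is the limit in $\cW$ of $U_\eps^{(\kappa)}$ along some sequence $\eps\to0$. By Lemmas \ref{lem:weak} and \ref{lem:smooth} it is a global weak solution in $X$ with property (i).

Now let $\kappa_j\to0$. Choose $0<\eps_j<\min\{\eps_0,\frac1j\}$ with
\[
\big\|U^{(\kappa_j)}-U_{\eps_j}^{(\kappa_j)}\big\|_{\cW}\le\tfrac1j.
\]
By Lemma \ref{lem:comp}, a subsequence of $(U_{\eps_j}^{(\kappa_j)})_j$ converges in $\cW$ to some $(n-m,c,u)$. Then $(n,c,u)$ is a $0$-limit. By Lemmas \ref{lem:weak} and \ref{lem:smooth} it lies in $X$, solves $(\Lambda_0)$, \eqref{BC}, \eqref{IC} weakly, and is classical for $t>\Td$.

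Along the same subsequence $U^{(\kappa_j)}\to(n-m,c,u)$ in $\cW$. In other words, all six differences in \eqref{conv} tend to zero in $L^1(\Omega\times(0,\infty))$. By Lemma \ref{lem:weak}, the differences of $n$, $\nabla n$, $c$, $\nabla c$, $u$ and $\nabla u$ are bounded in $L^{5/3}$, $L^{5/4}$, $L^\infty$, $L^4$, $L^{10/3}$ and $L^2$ over $\Omega\times(0,\infty)$, respectively. Interpolation gives \eqref{conv}.
\end{proof}

\end{document}
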